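\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\PR}{\operatorname{PSL}_2(\RR)}
\newcommand{\Homeop}{\operatorname{Homeo}^+}
\DeclareMathOperator{\COL}{COL}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Fuchsian groups as laminar groups]{A short proof of the characterization of Fuchsian groups as laminar groups}
\author{Claude}
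\date{Autonomous unpublished manuscript}

\begin{abstract}
Invariant circle laminations arise in the work of Thurston and Calegari--Dunfield on foliated $3$-manifolds. Baik and Kim used them to characterize the Fuchsian groups other than triangle groups: up to conjugacy, these are the groups of orientation preserving circle homeomorphisms with three suitably transverse very full invariant laminations. We give a short proof of both directions, with no assumption on discreteness, torsion or finite generation. The convergence property follows from one observation, that a pointwise limit of group elements can jump only by a full turn. The laminations are constructed without pants decompositions, after enlarging the group to one of the first kind.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}
By Thurston \cite{Thurston97} and Calegari--Dunfield \cite{CD}, the fundamental groups of many hyperbolic $3$-manifolds act on the circle preserving laminations. Surface groups preserve far more laminations, and one may ask how many are needed to force a group to be Fuchsian. Baik \cite{Baik} showed that three suffice for torsion-free discrete subgroups of $\Homeop(S^1)$. Baik and Kim \cite{BK} removed both hypotheses and proved the converse for orbifolds of arbitrary topological type. These are the only proofs that we know, and the purpose of this paper is to give a simpler one in the generality of \cite{BK}.

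\subsection{Main results}
Let $\HH$ be the Poincar\'e disk, with boundary $S^1$. We write $uv$ for the geodesic through $u$ and $v$. A \emph{lamination} $\Lambda$ is a nonempty set of disjoint geodesics, called \emph{leaves}, whose union is closed. Equivalently, it is a nonempty closed set of unlinked pairs in $S^1$, so $\Homeop(S^1)$ acts on laminations. The set of endpoints of leaves is $E(\Lambda)$. A \emph{gap} is the closure of a complementary region. A gap is a \emph{crown} if it is bounded by geodesics $t_kt_{k+1}$, $k\in\ZZ$, where the $t_k$ converge from opposite sides to a single point, the \emph{pivot}, as $k\to\pm\infty$. We call $\Lambda$ \emph{very full} if all gaps are finite-sided ideal polygons, and \emph{quite full} if crowns are also allowed.

A \emph{cusp point} of $G\le\Homeop(S^1)$ is a point which is the only fixed point of some element of $G$. The group $G$ is \emph{pants-like $\COL_3$} if it preserves each of three very full laminations $\Lambda_1,\Lambda_2,\Lambda_3$ such that, for $i\neq j$, the laminations $\Lambda_i$ and $\Lambda_j$ share no leaf and $E(\Lambda_i)\cap E(\Lambda_j)$ consists of cusp points. It is a \emph{convergence group} if every sequence of distinct elements has a subsequence converging to a constant, locally uniformly on the complement of one point. A \emph{Fuchsian group} is any discrete subgroup of $\PR$. Its quotient is a \emph{geometric pair of pants} if it has finite area and is a sphere with three cone points and cusps in total.

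We prove the following two theorems of \cite{BK}.

\begin{thmx}\label{A}
If $G\le\Homeop(S^1)$ is pants-like $\COL_3$, then $G$ is a convergence group.
\end{thmx}

\begin{thmx}\label{B}
A Fuchsian group whose quotient is not a geometric pair of pants is pants-like $\COL_3$.
\end{thmx}

As in \cite{Baik,BK}, the conclusion of Theorem~\ref{A} is turned into a conjugacy by the following theorem. It is not used in the proofs of Theorems~\ref{A} and~\ref{B}.

\begin{thm}[Tukia \cite{Tukia}, Gabai \cite{Gabai}, Casson--Jungreis \cite{CJ}]\label{CGT}
Every convergence group in $\Homeop(S^1)$ is conjugate in $\Homeop(S^1)$ to a Fuchsian group.
\end{thm}

We also check that the exception in Theorem~\ref{B} is necessary (Proposition~\ref{turnover}). Together, these results give the characterization.

\begin{cor}
A subgroup of $\Homeop(S^1)$ is pants-like $\COL_3$ if and only if it is conjugate to a Fuchsian group whose quotient is not a geometric pair of pants.
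\end{cor}

The same proofs give the version for quite full laminations stated in \cite{BK}.

\begin{cor}\label{quite}
A subgroup of $\Homeop(S^1)$ preserving each of three quite full laminations with pairwise disjoint endpoint sets is conjugate to a Fuchsian group. Every Fuchsian group whose quotient is not a geometric pair of pants preserves three such laminations.
\end{cor}

In \cite{BK}, the proof of Theorem~\ref{A} starts from the classification of elements in \cite{Baik}, and then treats the action on triples by a case analysis of quasi-rainbows and approximation sequences. We replace this with Lemma~\ref{jump}: a jump of a pointwise limit of group elements, unless it is a full turn, would be a leaf of two of the laminations. The bound on the number of fixed points and the convergence property both follow from it.

For Theorem~\ref{B}, Baik and Kim prove a pants decomposition theorem for orbifolds of infinite type. They treat groups of the second kind by doubling and examining fifteen types of pieces, and elementary groups separately. We do not need that decomposition theorem, and we do not reprove it. A ping-pong argument disposes of all groups of the second kind at once. For groups of the first kind and infinite covolume, a single exhaustion, read modulo $3$, supplies all three laminations.

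Several ingredients are borrowed. Lemma~\ref{rainbow} is the rainbow lemma of \cite{Baik}, which we reprove. Short leaves on both sides of a cusp point, and fixed points obtained from nested intervals, are used in \cite{BK}. Taking monotone limits of circle homeomorphisms is a standard device. Exhaustions by convex hulls appear in \cite{BS,BK}, spinning arcs around closed geodesics is due to Thurston \cite{Thurston80}, and the passage from quite full to very full laminations is attributed in \cite{BK} to \cite{BJK}.

\subsection{Organization}
Section~\ref{sec:prelim} contains the preliminaries. Theorem~\ref{A} is proved in Section~\ref{sec:A} and Theorem~\ref{B} in Section~\ref{sec:B}, each with the corresponding half of Corollary~\ref{quite}. The Appendix proves a classical fact about lattices, for completeness, and treats the geometric pairs of pants.

\section{Basic facts about laminations and Fuchsian groups}\label{sec:prelim}

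\subsection{Rainbows}
A \emph{rainbow} at $p\in S^1$ is a sequence of leaves $u_kv_k$ such that $u_k,v_k\neq p$ converge to $p$ from opposite sides.

\begin{lem}\label{rainbow}
Let $\Lambda$ be quite full. If $p\in S^1$ is neither an endpoint nor a pivot, then $\Lambda$ has a rainbow at $p$.
\end{lem}

\begin{proof}
Take a geodesic $\rho$ ending at $p$. No gap has $p$ as an ideal point, so leaves cross $\rho$ at points tending to $p$. These leaves shrink to $p$, since otherwise a subsequence would converge to a leaf ending at $p$. Their endpoints lie on opposite sides of $\rho$.
\end{proof}

\subsection{Fuchsian groups}
An \emph{axis} of a Fuchsian group $\Gamma$ is the axis of a hyperbolic element, and $\Gamma_P$ denotes the stabilizer of a set $P$. The group is \emph{of the first kind} if its limit set is $S^1$, and \emph{of the second kind} otherwise. We use the following textbook facts; see \cite{Beardon}.
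\begin{enumerate}
\item[(F1)] Nontrivial elements with a common fixed point have the same fixed points. The orbit of an axis is locally finite. If $\Gamma$ is of the first kind, the endpoints of axes are dense in $S^1$.
\item[(F2)] If $\Gamma$ is finitely generated and non-elementary, and $P$ is the convex hull of its limit set, then $P/\Gamma$ has finite area and the sides of $P$ form finitely many orbits of axes.
\item[(F3)] A complete orientable hyperbolic $2$-orbifold of finite area with compact, possibly empty, geodesic boundary is a compact surface with finitely many interior \emph{marked points}, namely its cone points and cusps.
\end{enumerate}

\section{Pants-like $\COL_3$ groups have the convergence property}\label{sec:A}

Let $G$ be pants-like $\COL_3$, with laminations $\Lambda_1,\Lambda_2,\Lambda_3$. Write $S^1=\RR/\ZZ$. A \emph{limit map} is a pointwise limit $f\colon\RR\to\RR$ of a sequence of lifts of elements of $G$. It is nondecreasing and satisfies $f(x+1)=f(x)+1$. Its one-sided limits at $p$ are denoted by $f(p-)$ and $f(p+)$.

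\begin{lem}\label{jump}
A limit map $f$ is either continuous or constant on some interval $(p,p+1)$.
\end{lem}

\begin{proof}
Let $R_i\subset\RR^2$ be the set of pairs which project to a leaf of $\Lambda_i$ or to a single point. It is closed and invariant under lifts of elements of $G$. Hence
\[
(x,y)\in R_i\ \Longrightarrow\ (f(x),f(y))\in R_i .
\]
Since the laminations share no leaf, $(x,y)\in R_i\cap R_j$ with $i\ne j$ implies $y-x\in\ZZ$.

Fix $p$. There are two indices $i$ such that $p$ is an endpoint of neither $\Lambda_i$, or of both. In the first case, applying $f$ to rainbows at $p$ shows that $(f(p-),f(p+))$ lies in both $R_i$. In the second case, $p$ is the only fixed point of some $h\in G$. Iterating $h^{\pm1}$ on a leaf ending at $p$ gives, in both laminations, leaves $u_kp$ and $pv_k$ with $u_k\uparrow p$ and $v_k\downarrow p$. So $(f(p-),f(p))$ and $(f(p),f(p+))$ lie in both $R_i$.

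In either case $f(p+)-f(p-)$ is an integer. If it is positive, then $f(p+)\ge f(p-)+1=f((p+1)-)$, so $f$ is constant on $(p,p+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
\emph{Step 1: an element with three fixed points is trivial.} Choose a lift $g$ which has fixed points. The powers $g^n$ converge pointwise to a limit map $f$ with image $\Fix(g)$, which is the identity on $\Fix(g)$. Every interval $(p,p+1)$ contains two fixed points, so $f$ is continuous by Lemma~\ref{jump}. Then $f$ is onto, and $\Fix(g)=\RR$.

\emph{Step 2: $G$ is discrete.} The proof of Lemma~\ref{jump} found arbitrarily short leaves near every point. So there are three disjoint closed arcs, each cut off by a leaf of some $\Lambda_i$. Let $I$ be one of them, and let $g\in G$ be uniformly close to the identity. The arcs $I$ and $g(I)$ overlap and do not cover $S^1$, and their endpoints are unlinked. Hence one contains the other, and $g$ has a fixed point in $I$. This holds for all three arcs, so $g$ is trivial by Step~1.

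\emph{Step 3: convergence.} Take a sequence of distinct elements, with lifts $g_n$ such that $g_n(0)\in[0,1)$. By Helly's selection theorem, a locally bounded sequence of monotone functions has a pointwise convergent subsequence. So we may assume that $g_n\to f$ and $g_n^{-1}\to \bar f$ pointwise. If both limits are continuous, monotonicity makes both convergences uniform. Then
\[
g_{n+1}^{-1}g_n\longrightarrow \bar f\circ f=\lim g_n^{-1}g_n=\mathrm{id}
\]
uniformly, contrary to Step~2. By Lemma~\ref{jump}, one of $f$ and $\bar f$ is therefore constant on some $(p,p+1)$, and by monotonicity the convergence there is locally uniform.

If this holds for $f$, we are done. If it holds for $\bar f$, then on the circle $g_n^{-1}$ converges to a constant $q$ locally uniformly off $p$. It follows that $g_n\to p$ locally uniformly off $q$, because $g_n^{-1}(S^1-U)\subset V$ is equivalent to $g_n(S^1-V)\subset U$.
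\end{proof}

\begin{proof}[Proof of the first statement of Corollary~\ref{quite}]
Now each $p$ lies outside $E(\Lambda_i)$ for two indices $i$. For each of them, $p$ has a rainbow or is a pivot, so there are short leaves near $p$. The preceding proofs and Theorem~\ref{CGT} apply once we show that $(f(p-),f(p+))\in R_i$ when $f=\lim g_n$ and $p$ is the pivot of a crown $Q$ of $\Lambda_i$, with vertices $t_k$.

Work modulo $1$. We may assume $f(p-)\neq f(p+)$. If the $f(t_k)$ take only two values, then $f$ sends some side $t_kt_{k+1}$ to this pair, as required. Otherwise the crowns $g_n(Q)$ contain ideal triangles converging to an ideal triangle. So they eventually coincide with one crown, with vertices $t_k'$, and $g_n(t_k)=t'_{k+m_n}$. The $m_n$ are bounded, since otherwise all $f(t_k)$ would equal its pivot. Thus $f(t_k)=t'_{k+m}$ for some $m$, and $f(p-)=f(p+)$, a contradiction.
\end{proof}

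\section{Invariant laminations for Fuchsian groups}\label{sec:B}

\subsection{Groups of the second kind lie in groups of the first kind}

\begin{lem}\label{enlarge}
Every Fuchsian group $G$ of the second kind, elementary or not, is contained in a Fuchsian group of the first kind and of infinite covolume.
\end{lem}

\begin{proof}
A small half-plane about a point of $S^1$ outside the limit set is disjoint from its images under nontrivial elements. So there is an open horodisk $D$ with $gD\cap D=\emptyset$ for all $g\in G-\{1\}$. By Zorn's lemma, there is a maximal group $G\le\Gamma\le\PR$ with the same property. It is discrete, and it has infinite covolume because $D$ has infinite area.

Suppose that $\Gamma$ is of the second kind. Choose $q\in S^1$ outside its limit set and different from the countably many base points of the horodisks $gD$, $g\in\Gamma$. These are disjoint Euclidean disks, so their diameters tend to zero and they accumulate only on the limit set. Hence a small open half-plane $W$ about $q$ misses $\Gamma D$ and all $gW$ with $g\neq1$. Let $s$ be a half-turn about a point of $\partial W$. It maps every open set disjoint from $W$ into $W$. Therefore each word
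\[
g_0sg_1s\cdots sg_k\qquad (k\ge1,\ g_j\in\Gamma,\ g_1,\dots,g_{k-1}\neq1)
\]
maps $D$ into $g_0W$, which misses $D$. So $\langle\Gamma,s\rangle$ contradicts the maximality of $\Gamma$.
\end{proof}

\subsection{Groups of the first kind have three cutting systems}

\begin{defn}
A \emph{cutting system} for $\Gamma$ is a locally finite $\Gamma$-invariant lamination by axes such that, for every gap $P$, the orbifold $P/\Gamma_P$ has finite area and compact boundary.
\end{defn}

\begin{lem}\label{cut}
Let $\Gamma$ be of the first kind, with $\HH/\Gamma$ not a geometric pair of pants. Then $\Gamma$ has three cutting systems, no two of which share a leaf.
\end{lem}

\begin{proof}
If $\HH/\Gamma$ has finite area, take the preimages of three different simple closed geodesics. Their existence is classical; see Lemma~\ref{lattice}. So assume that the area is infinite.

Let $B_n$ be the closed disk of radius $n$ about a fixed point of $\HH$. Let $H_n$ be generated by the finitely many $g\in\Gamma$ with $gB_n\cap B_n\neq\emptyset$. Then $X_n=H_nB_n$ is path connected, and $gX_n\cap X_n=\emptyset$ for $g\in\Gamma-H_n$. The groups $H_n$ increase to $\Gamma$, and we discard the finitely many elementary ones. Let $P_n$ be the convex hull of the limit set of $H_n$. By (F2), $P_n\neq\HH$.

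We claim that no translate $gA$ of a side $A$ of $P_n$ meets $\intr P_n$. Otherwise $g\notin H_n$, and $X_n$ accumulates on both open arcs cut off by $gA$. Since $A$ is an axis of $H_n$, there is a periodic path in $X_n$ joining the endpoints of $A$. Its image under $g$ separates the two arcs, so it meets $X_n$. This contradicts $gX_n\cap X_n=\emptyset$. Thus the translates of the sides of $P_n$ form a locally finite lamination $\cA_n$, of which $P_n$ is a gap.

By (F1), the sets $\intr P_n$ increase to $\HH$. As $\partial P_n/H_n$ is compact, we may pass to a subsequence and renumber so that $P_n\subset\intr P_{n+1}$. For $m<n$, each leaf of $\cA_m$ now lies in the interior of a gap of $\cA_n$. So the $\cA_n$ are mutually disjoint. Their union is locally finite, because $\intr P_m$ misses $\cA_n$ for $n\geq m$. Put
\[
\cA^i=\bigcup_{n\equiv i \ (\mathrm{mod}\ 3)}\cA_n,\qquad i=1,2,3.
\]
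A gap of $\cA^i$ lies in some $P_n$. Hence its image in $\HH/\Gamma$ has finite area, and its sides lie in the finitely many orbits which make up $\cA_1,\dots,\cA_n$. So each $\cA^i$ is a cutting system.
\end{proof}

\subsection{Cutting systems extend to quite full laminations}

\begin{lem}\label{spin}
Every cutting system $\cA$ lies in a $\Gamma$-invariant quite full lamination $\Lambda$ such that $E(\Lambda)=E(\cA)$ and every pivot is a cusp point of $\Gamma$.
\end{lem}

\begin{proof}
It suffices to subdivide one gap $P$ from each orbit, invariantly under $\Gamma_P$. By (F3), $P/\Gamma_P$ is a compact surface with nonempty boundary and finitely many marked points. Cut it along disjoint arcs, as few as possible, into disks with at most one marked point each. Call the lifts of these arcs \emph{bridges}, and the pieces into which they cut $P$ \emph{cells}. A cell is either compact or the universal cover of a disk around a cusp. Its boundary alternates between bridges and segments of sides of $P$. By minimality no arc cuts off an unmarked disk, so each bridge joins two different sides.

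Orient each side $A$ so that $P$ is on its left, and let $A^+$ be its forward endpoint. By (F1), different sides have no common endpoint. To a bridge from $A$ to $B$ we associate the \emph{diagonal} $A^+B^+$. A bridge and its diagonal separate the other sides in the same way, so diagonals do not cross.

The sides form a locally finite family, and so do the bridges, which have bounded length. In both families the Euclidean diameters therefore tend to zero. In particular, only finitely many bridges join two given sides. Also, if distinct diagonals $A_n^+B_n^+$ converge to a geodesic, then along a subsequence one of the two sides is a fixed side $A$ and the other shrinks to an endpoint of $A$. The limit is then $A$. So adding all diagonals to $\cA$ gives a lamination $\Lambda$, with no new endpoints.

It remains to identify the gaps. For a cell $R$ meeting at least three sides, let $Q_R$ be the convex hull of the points $A^+$ with $A\cap R\neq\emptyset$. It is bounded by the diagonals of the bridges in $\partial R$. It is an ideal polygon if $R$ is compact, and otherwise a crown whose pivot is a cusp point. Every other bridge lies beyond a bridge of $\partial R$, so no diagonal enters the interior of $Q_R$. Thus $Q_R$ is a gap of $\Lambda$.

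Conversely, a gap $Q\subset P$ of $\Lambda$ is not all of $P$, so it is adjacent to a diagonal. Say that $Q$ lies to the left of the diagonal from $A^+$ to $B^+$. Take the leftmost bridge from $A$ to $B$, and let $R$ be the cell on its left. Then $R$ meets a third side, so $Q_R$ is adjacent to $A^+B^+$ on the left. Hence $Q=Q_R$.
\end{proof}

\subsection{The proof of Theorem~\ref{B}}
Let $G$ be Fuchsian, with $\HH/G$ not a geometric pair of pants. Put $\Gamma=G$ if $G$ is of the first kind, and otherwise take $\Gamma$ from Lemma~\ref{enlarge}. Lemmas~\ref{cut} and~\ref{spin} give three $\Gamma$-invariant quite full laminations $\Lambda_i$. Their endpoint sets are pairwise disjoint and contain no pivots, by (F1). As $G\le\Gamma$, this proves the second statement of Corollary~\ref{quite}.

Now subdivide each crown of $\Lambda_i$, with vertices $t_k$ and pivot $p$, as follows.
\begin{enumerate}
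\item If $p$ is a cusp point of $G$, add all the leaves $pt_k$.
\item Otherwise the crown has trivial stabilizer in $G$, since the nontrivial elements of $\Gamma_p$ are parabolic. Add the leaves $t_{-k}t_k$, $k\geq1$, to one crown in each $G$-orbit, and translate them by $G$.
\end{enumerate}
Each crown is cut into a locally finite family of triangles and quadrilaterals. So we obtain three $G$-invariant very full laminations $\Lambda_i'$. The only new endpoints are cusp points of $G$, so these are the only common endpoints. Each leaf of $\Lambda_i'$ has an endpoint in $E(\Lambda_i)$, which is not a cusp point, so there is no common leaf. Thus $G$ is pants-like $\COL_3$. \qed

\section{Appendix}

We first prove the classical fact used in Lemma~\ref{cut}. By a \emph{simple closed geodesic} we mean the image of an axis which crosses none of its translates. It may be a segment joining two cone points of order two.

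\begin{lem}\label{lattice}
If $\HH/\Gamma$ has finite area and is not a geometric pair of pants, then it has infinitely many simple closed geodesics.
\end{lem}

\begin{proof}
View $\HH/\Gamma$ as a closed surface $\Sigma$ with marked points. Suppose that a simple closed curve avoiding them represents a hyperbolic element $g$. Its lifts are disjoint, so the axis of $g$ crosses none of its translates. Moreover $g$ is primitive: a proper root would move the $g$-invariant lift strictly to one side of itself, and then so would $g$.

If $\Sigma$ has positive genus, take simple curves whose classes in $H_1(\Sigma;\ZZ)$ are pairwise linearly independent. Elliptic and parabolic elements vanish in this group, so the curves represent hyperbolic elements, and they give different geodesics.

Otherwise $\Sigma$ is a sphere, and $\Gamma$ has standard elliptic or parabolic generators $x_1,\dots,x_r$ with $r\geq4$. The element $t=x_1x_2$ is represented by a simple curve $c$ with at least two marked points on each side. Suppose that $t$ is not hyperbolic. Then a component of the preimage of $c$, together with the fixed point of $t$ if $t$ is parabolic, bounds a disk $D$ with cyclic stabilizer. No $g\in\Gamma$ maps $D$ properly into itself: compare areas if $D$ is compact, and otherwise note that $g$ would fix the parabolic point, so a power of $g$ would preserve $D$. Hence $D/\Gamma_D$ is one side of $c$. It has at most one marked point, a contradiction.

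So we may assume $t=\operatorname{diag}(\lambda,\lambda^{-1})$ with $\lambda>1$. Write $x_2=(a_{ij})$ and $x_3=(b_{ij})$. Neither fixes $0$ or $\infty$, so $a_{12}b_{21}\neq0$. Dehn twisting $x_2x_3$ about $c$ gives simple curves representing $g_k=t^kx_2t^{-k}x_3$, and
\[
\tr g_k=\lambda^{2k}a_{12}b_{21}+O(1)\qquad(k\to\infty).
\]
So there are simple closed geodesics of arbitrarily large length.
\end{proof}

Finally, we show that the exception in Theorem~\ref{B} is necessary. The first step imitates Serre's argument that triangle groups act on trees with a fixed point \cite{Serre}.

\begin{prop}\label{turnover}
If $\HH/G$ is a geometric pair of pants, then $G$ is not pants-like $\COL_3$.
\end{prop}

\begin{proof}
The group $G$ is the orientation preserving subgroup of the reflection group of a triangle, whose vertices may be ideal \cite[Section~10.6]{Beardon}. Let $u,v,w$ be the vertices of any tile, and let $u',v',w'$ be their mirror images in the opposite sides. There are generators $a$ of $G_u$ and $b$ of $G_v$ such that $ab$ generates $G_w$ and $ba$ generates $G_{w'}$.

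Suppose that a leaf $\ell$ of an invariant lamination crosses the open side from $u$ to $v$. We claim that $w$ is ideal and $\ell=ww'$. Let $U$ and $V$ be the open half-planes bounded by $\ell$ on the sides of $u$ and $v$. The half-planes $V$ and $aV$ have disjoint boundaries and are equally far from $u$, or from a small horodisk at $u$. So they are disjoint, and $aV\subsetneq U$. Likewise $bU\subsetneq V$. Thus $abU\subsetneq U$, so $ab$ has infinite order and is parabolic. Its fixed point $w$ lies in the closures of both $U$ and $V$, so it is an endpoint of $\ell$. The same argument applies to $ba$ and $w'$, which proves the claim.

A leaf cannot pass through a vertex of finite order at least three, since it would cross a rotated copy of itself. If the tiles are compact, every side has such a vertex, while by the claim every leaf contains a side. So there is no invariant lamination.

Now let $w$ be ideal, and suppose that $\Lambda_1,\Lambda_2,\Lambda_3$ make $G$ pants-like $\COL_3$. A short leaf of a rainbow at $w$ would cross its image under $ab$. So each $\Lambda_i$ has a leaf ending at $w$, by Lemma~\ref{rainbow}. By the claim and invariance, each $\Lambda_i$ contains one of the geodesics $wu$, $wv$, $ww'$. As no leaf is shared, these three geodesics are distinct leaves, one in each lamination. Since they are distinct, $u$ and $v$ do not have order two. Since they are leaves, $u$ and $v$ must then be ideal. Arguing at $u$ instead of $w$, we see that the lamination containing $ww'$ contains one of $uv$, $uu'$, $uw$. The first two cross $ww'$, and the third belongs to another lamination. This is a contradiction.
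\end{proof}

\end{document}
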